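\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Fe}{\mathbf{F}^e}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\tensor}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{Graded Covers and Tight Closure in Finite Length Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35; Secondary 13A02, 13B22}
\keywords{Tight closure, plus closure, Frobenius closure, graded modules}

\begin{abstract}
Dietz proved that, over a standard graded ring, an equality between tight
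closure and plus closure (or Frobenius closure) passes from graded
$m$-coprimary modules to arbitrary ones. We give a short, elementary proof.
Every $m$-coprimary module $M$ is the image of an explicit graded
$m$-coprimary module $L$ in such a way that $0_L^*$ maps onto $0_M^*$, and
the theorem follows by functoriality. The argument works for any positive
grading and over any field of positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $R$ be a Noetherian domain of characteristic $p>0$. Following
M.\ Hochster and C.\ Huneke \cite{HH90}, the \textit{tight closure} of an
ideal $I$ is
$$
I^*=\{x\in R \mid \text{for some } c\neq 0,\ \ cx^{p^e}\in I^{[p^e]}
\text{ for all } e\gg 0\}.
$$
It contains the \textit{plus closure} $I^+=IR^+\cap R$, where $R^+$ is the
absolute integral closure of $R$. Plus closure commutes with localization,
which is one reason to ask when the two operations agree.

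K.E.\ Smith proved that they agree for parameter ideals in excellent local
domains \cite{Sm94}, and she obtained a graded analogue in \cite{Sm95}.
H.\ Brenner proved equality for homogeneous primary ideals in cones over
elliptic curves \cite{Br05}, and for homogeneous ideals in two-dimensional
graded domains over the algebraic closure of a finite field \cite{Br06}.
In general the two closures differ, by an example of Brenner and P.\ Monsky
\cite{BM}.

Brenner works with vector bundles on projective curves, so his methods need
homogeneous data. G.\ Dietz \cite[Theorem 3.5]{Di} showed that in the
$m$-coprimary case homogeneity can be removed afterwards. The purpose of this
article is to give a simpler proof of Dietz's theorem, in the following form.
\vspace{3mm}

\noindent
\textbf{Theorem \ref{main}.} \textit{Let $R$ be a finitely generated
$\nn$-graded algebra over a field $R_0=K$ of characteristic $p>0$, with
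homogeneous maximal ideal $m$. Let $\cl$ be Frobenius closure or, if $R$ is a
domain, plus closure or graded-plus closure. Suppose that $N_M^*=N_M^{\cl}$
whenever $N\subseteq M$ are finitely generated graded modules and $M/N$ is
$m$-coprimary. Then $N_M^*=N_M^{\cl}$ whenever $N\subseteq M$ are finitely
generated modules and $M/N$ is $m$-coprimary.}
\vspace{3mm}

In \cite{Di} the grading is standard. It is also assumed there that $R$ is
reduced and $K$ is perfect in the Frobenius case, and that $K$ is
algebraically closed in the plus case, where the two equalities
$N_M^*=N_M^+=N_M^{+\gr}$ are treated together. The statement above contains
both cases.

The only earlier proof we know is the original one. It uses injectivity to
map a module $M$ killed by $m^n$ into $\Hom_K(S/m^nS,K)$, where $S$ is the
perfect closure $R^\infty$ or the graded absolute integral closure
$R^{+\GR}$. To grade this target, one shows that $S/m^nS$ vanishes in large
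degrees. For $R^{+\GR}$, this is derived from a graded-plus
Brian\c{c}on--Skoda theorem, whose proof combines a generic construction with
Smith's theorem and the tight closure Brian\c{c}on--Skoda theorem.

We go in the opposite direction. We map a graded module \emph{onto} $M$, and
show that every element of $0_M^*$ lifts to the tight closure of zero in that
module (Proposition \ref{cover}). This is a statement about tight closure
alone, and it is checked directly from the definition. The proof therefore
needs no grading or degree bound on $R^\infty$ or $R^{+\GR}$, no injective
modules, no test elements, and none of the theorems just mentioned.

Some of the ingredients have precedents. The graded module $M[t,t^{-1}]$ used
below is the familiar right adjoint to forgetting the grading; see
\cite[Chapter 2]{NV}. Lemma \ref{bound} is a standard pigeonhole estimate,
which appears for $R^\infty$ in \cite[Lemma 3.1]{Di}, and fractional degrees
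are also rounded to integers in \cite[Proposition 3.4]{Di}. The idea that
truncating a graded module affects its Frobenius images only in a range of
degrees linear in $p^e$ comes from the work of G.\ Lyubeznik and Smith on
graded $F$-regularity \cite{LS}. What we add is the lifting statement and the
resulting proof of the theorem, which relies on none of these references.

\section{Notation and Background}

Throughout, $R=\bigoplus_{d\geq 0}R_d$ is a commutative graded ring, finitely
generated over a field $R_0=K$ of characteristic $p>0$, and
$m=\bigoplus_{d>0}R_d$. We write $R_{>s}=\bigoplus_{d>s}R_d$. Gradings on
modules are by $\zz$. A module is called \textit{$m$-coprimary} if it is
finitely generated and killed by a power of $m$. Such a module is
finite-dimensional over $K$.

\subsection{The Frobenius Endomorphism}

The letter $q$ stands for $p^e$, with $e\geq 0$, and $I^{[q]}$ is the ideal
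generated by the $q$th powers of the elements of $I$. The Frobenius functor
is $\Fe(M)=R\tensor_R M$, where the first factor is a right $R$-module
through $r\mapsto r^q$. Thus
$$
ar^q\tensor v=a\tensor rv \qquad (a,r\in R,\ v\in M),
$$
and $R$ acts by multiplication on the first factor. In particular, if $IM=0$,
then $a\tensor v=0$ for all $a\in I^{[q]}$ and $v\in M$. We put
$v^q=1\tensor v$, so that $cv^q=c\tensor v$.

\subsection{Tight Closure}

Let $R^\circ$ be the set of elements of $R$ lying in no minimal prime.

\begin{defn}
Let $M$ be a finitely generated $R$-module. An element $u\in M$ lies in the
\textit{tight closure} $0_M^*$ if there is $c\in R^\circ$ with $cu^q=0$ in
$\Fe(M)$ for all $q\gg 1$. It lies in the \textit{Frobenius closure} $0_M^F$
if $u^q=0$ for some $q$, and hence for all larger $q$.
\end{defn}

\subsection{Plus Closure}

Whenever plus closure or graded-plus closure is mentioned, $R$ is assumed to
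be a domain. Let $R^+$ be the integral closure of $R$ in an algebraic closure
of its fraction field, and let $R^{+\gr}\subseteq R^{+\GR}$ be its graded
counterparts from \cite{HH92}. All we use about these three rings is that
they are domains containing $R$ and integral over it.

\begin{defn}
The \textit{plus closure} $0_M^+$ (resp., the \textit{graded-plus closure}
$0_M^{+\gr}$) is the kernel of the natural map $M\to S\tensor_R M$, where
$S=R^+$ (resp., $S=R^{+\gr}$ or, equivalently, $S=R^{+\GR}$).
\end{defn}

For each of the four closures, and for $N\subseteq M$, the submodule
$N_M^{\cl}$ is the inverse image of $0_{M/N}^{\cl}$ in $M$. By right
exactness of tensor products, this agrees with the definitions in \cite{Di}.
We recall two standard facts, with their proofs.

\begin{lemma}\label{formal}
Let $\cl$ be one of $*$, $F$, $+$, $+\gr$, and let $L$ and $M$ be finitely
generated $R$-modules.
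\begin{enumerate}
\item[(i)] If $f:L\to M$ is $R$-linear, then
$f(0_L^{\cl})\subseteq 0_M^{\cl}$.
\item[(ii)] $0_M^{\cl}\subseteq 0_M^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply $\Fe$ or $S\tensor_R-$ to $f$. For (ii), the case of Frobenius
closure follows by taking $c=1$. Suppose that $1\tensor u=0$ in
$S\tensor_R M$. Then $1\tensor u=0$ in $T\tensor_R M$ for some module-finite
$R$-subalgebra $T\subseteq S$. The additive map
$s\tensor v\mapsto s^q\tensor v^q$ shows that $1\tensor u^q=0$ in
$T\tensor_R\Fe(M)$ for every $q$. Choose an $R$-linear map $\phi:T\to R$ with
$c=\phi(1)\neq 0$, by choosing one over the fraction field and clearing
denominators. Applying $\phi\tensor 1$ gives $cu^q=0$ for every $q$.
\end{proof}

\section{Lifting Tight Closure to a Graded Module}
\label{mainsection}

The proof of Theorem \ref{main} needs one estimate.

\begin{lemma}\label{bound}
For each $n\geq 1$ there is $b\in\nn$ such that
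$R_{>bq}\subseteq (m^n)^{[q]}$ for all $q$, including $q=1$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_\mu\in m$ be homogeneous generators of the $K$-algebra $R$,
and put $b=n\sum_k\deg x_k$. A monomial in the $x_k$ of degree greater than
$bq$ is divisible by some $x_k^{nq}$.
\end{proof}

We now construct the graded cover.

\begin{prop}\label{cover}
For every $m$-coprimary module $M$ there are a graded $m$-coprimary module
$L$ and an $R$-linear surjection $\pi:L\to M$ such that $\pi(0_L^*)=0_M^*$.
\end{prop}

\begin{proof}
Choose $n\geq 1$ with $m^nM=0$, and take $b$ from Lemma \ref{bound}. Make
$M[t,t^{-1}]=\bigoplus_{i\in\zz}Mt^i$ a graded $R$-module, with $Mt^i$ in
degree $i$, by setting
$$
r\cdot vt^i=(rv)t^{i+j} \qquad (r\in R_j,\ v\in M).
$$
Let $L$ be the $R$-submodule generated by $Mt^0,Mt^{-1},\ldots,Mt^{-2b}$.
It is graded, finitely generated, and killed by $m^n$. Setting $t=1$ gives an
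$R$-linear surjection $\pi:L\to M$, and $\pi(0_L^*)\subseteq 0_M^*$ by Lemma
\ref{formal}(i). For the other inclusion, we show that $ut^0\in 0_L^*$
whenever $u\in 0_M^*$.

Fix $q=p^e$. For $a\in R_d$ and $v\in M$, put $i=\lfloor d/q\rfloor$ and
define an element of $\Fe(L)$ by
$$
\beta(a,v)=
\begin{cases}
a\tensor vt^{-i} & \text{if } i\leq 2b,\\
0 & \text{if } i>2b.
\end{cases}
$$
Summing over homogeneous components extends this to a biadditive map
$\beta:R\times M\to\Fe(L)$. We claim that
\begin{equation}\label{balanced}
\beta(ar^q,v)=\beta(a,rv) \qquad (a,r\in R,\ v\in M).
\end{equation}
Both sides are additive in $a$ and in $r$, so we may take $a\in R_d$ and
$r\in R_j$. With $i$ as above, we have $ar^q\in R_{d+jq}$ and
$\lfloor (d+jq)/q\rfloor=i+j$. If $i+j\leq 2b$, then
$$
\beta(ar^q,v)=ar^q\tensor vt^{-i-j}=a\tensor (rv)t^{-i}=\beta(a,rv).
$$
If $i+j>2b$, then the left side of (\ref{balanced}) is zero, and either $j>b$
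or $i>b$. In the first case $r\in m^n$, so $rv=0$. In the second case
$a\in (m^n)^{[q]}$, so $a\tensor w=0$ for every $w\in L$. In both cases the
right side is zero as well, which proves the claim.

By (\ref{balanced}), $\beta$ induces an additive map
$\sigma_e:\Fe(M)\to\Fe(L)$. Now let $u\in 0_M^*$, and choose $c\in R^\circ$
with $c\tensor u=0$ in $\Fe(M)$ for all $q\gg 1$. For large $q$, every
homogeneous component of $c$ has degree less than $q$, and so has $i=0$.
Therefore
$$
c\tensor ut^0=\sigma_e(c\tensor u)=0 \quad\text{in } \Fe(L)
\qquad\text{for all } q\gg 1.
$$
Thus $ut^0\in 0_L^*$, and $\pi(ut^0)=u$.
\end{proof}

The main theorem is an immediate consequence.

\begin{thm}\label{main}
Let $R$ be a finitely generated $\nn$-graded algebra over a field $R_0=K$ of
characteristic $p>0$, with homogeneous maximal ideal $m$. Let $\cl$ be
Frobenius closure or, if $R$ is a domain, plus closure or graded-plus
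closure. Suppose that $N_M^*=N_M^{\cl}$ whenever $N\subseteq M$ are finitely
generated graded modules and $M/N$ is $m$-coprimary. Then $N_M^*=N_M^{\cl}$
whenever $N\subseteq M$ are finitely generated modules and $M/N$ is
$m$-coprimary.
\end{thm}

\begin{proof}
Replacing $M$ by $M/N$, we may assume that $N=0$ and that $M$ is
$m$-coprimary. Take $\pi:L\to M$ as in Proposition \ref{cover}. The
hypothesis applies to $0\subseteq L$, so Lemma \ref{formal} gives
\[
0_M^*=\pi(0_L^*)=\pi(0_L^{\cl})\subseteq 0_M^{\cl}\subseteq 0_M^*.
\qedhere
\]
\end{proof}

Taking $\cl=F$ gives the Frobenius case of \cite[Theorem 3.5]{Di}. Taking
$\cl=+$ and then $\cl=+\gr$ gives its other case, namely that the equalities
$N_M^*=N_M^+=N_M^{+\gr}$ pass from graded pairs with $m$-coprimary quotient
to all pairs with $m$-coprimary quotient.

\begin{remk}
When the grading is standard, the cover is simply
$$
L=\underbrace{M\oplus\cdots\oplus M}_{\text{degrees } -2b,\ldots,0}
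\oplus\, mM\oplus m^2M\oplus\cdots\oplus m^{n-1}M,
$$
and $\pi$ adds the coordinates. It does not depend on the closure being
compared with tight closure. Indeed, the proof of Theorem \ref{main} applies
to any operation satisfying (i) and (ii) of Lemma \ref{formal}.
\end{remk}

\section{An Application in Dimension 2}

We close by recalling the application for which the theorem was first proved.
Brenner's results in \cite{Br05} and \cite{Br06} are stated for ideals. Their
extension to graded modules, also due to Brenner, is recorded with an
indication of the proof in \cite[Theorem 4.1]{Di}. We quote it here; it plays
no role in the preceding sections.

\begin{thm}[Brenner]\label{brenner}
Let $R$ be the homogeneous coordinate ring of an elliptic curve over an
algebraically closed field of characteristic $p>0$, or a two-dimensional
standard graded domain over $\overline{\mathbb{F}}_p$. If $N\subseteq M$ are
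finitely generated graded modules and $M/N$ is $m$-coprimary, then
$N_M^*=N_M^+=N_M^{+\gr}$.
\end{thm}

Combining this with Theorem \ref{main} recovers \cite[Corollary 4.2]{Di}.

\begin{cor}[Dietz]
The conclusion of Theorem \ref{brenner} holds without the assumption that $N$
and $M$ are graded. In particular, in these rings $I^*=I^+$ for every
$m$-primary ideal $I$, homogeneous or not.
\end{cor}

\end{document}
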